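\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hP}{\widehat\Psi}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Spectrum of the Kronecker Covariance MLE]{The Limiting Spectral Distribution of the\\ Kronecker Covariance MLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

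\begin{abstract}
A Kronecker product covariance can be estimated by maximum likelihood from a handful of data matrices, however large these are: $n$ matrices of size $m_1\times m_2$ suffice once $n>m_1/m_2+m_2/m_1$. We determine the limiting eigenvalue distribution of the estimator when $n$ is fixed and the dimensions grow proportionally, for every limiting aspect ratio that satisfies this inequality. Although the estimator has no closed form, the limit does. For each Kronecker factor it is an infinite free multiplicative convolution of Marchenko--Pastur laws and their reciprocals, with parameters read off from the recursion $m_{k-1}+m_{k+1}=nm_k$. The limit is the same for a broad class of non-Gaussian data. It yields the exact first-order behavior of likelihood ratio statistics, and shows that their chi-square calibration can fail completely. The proof uses a quantum symmetry among the observations to derive a closed equation for the two limit laws, which is then solved on a conic.
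\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kronecker covariances from few large matrices}

Consider observations
\[
 Y_i=\Sigma_1^{1/2}Z_i\Sigma_2^{1/2}\in\R^{m_1\times m_2},\qquad i=1,\dots,n,
\]
where $\Sigma_1,\Sigma_2$ are positive definite and the entries of $Z_1,\dots,Z_n$ are i.i.d.\ with mean zero and variance one. Each vectorized observation has covariance $\Sigma=\Sigma_2\otimes\Sigma_1$. Gaussian entries give the matrix normal model. In terms of $\Psi_k=\Sigma_k^{-1}$, twice its log-likelihood is, up to a constant,
\[
 \ell(\Psi_1,\Psi_2)=nm_2\log\det\Psi_1+nm_1\log\det\Psi_2-\sum_{i=1}^n\tr(\Psi_1Y_i\Psi_2Y_i^T).
\]
The maximizer defines the \emph{Kronecker MLE} $\hS=\hS_2\otimes\hS_1$. Its factors are determined up to reciprocal scalars and solve
\begin{equation}\label{eq:lik}
 \hS_1=\frac1{nm_2}\sum_iY_i\hS_2^{-1}Y_i^T,\qquad
 \hS_2=\frac1{nm_1}\sum_iY_i^T\hS_1^{-1}Y_i .
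\end{equation}
The model is attractive because it permits likelihood inference from very few observations. Three square matrices of any size determine a unique MLE \cite{DKH}. This paper describes how the estimator is distributed in such situations.

\subsection{Practical relevance of the spectral distribution}

When $n$ is small, the number of parameters is comparable to the number $N=nm_1m_2$ of recorded values, so classical likelihood theory does not apply. The estimation error is described by the eigenvalues of $\Sigma^{-1}\hS$. They determine the bias of the estimated log-determinant, the Fisher--Rao distance to the truth, and the leading term of likelihood ratio statistics.

For an unstructured covariance matrix, these questions are answered by the Marchenko--Pastur law \cite{MP}, which is also the starting point for corrected high-dimensional tests \cite{BJYZ}. The same law would describe $\hS_1$ if $\Sigma_2$ were known. In \eqref{eq:lik}, however, the columns are whitened by a matrix that is estimated from the same data and whose error does not vanish. Errors in each factor feed into the other, and the problem is to compute their accumulated effect.

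\subsection{Known results}

Soloveychik and Trushin \cite{ST} gave a sufficient sample size for unique existence of the MLE. Drton, Kuriki and Hoff \cite{DKH} found the exact thresholds when the dimensions are within a factor of two of each other. Building on the connection with invariant theory in \cite{AKRS}, Derksen and Makam \cite{DM} settled all dimensions. We record the part of their result that is relevant here.

\begin{proposition}\label{prop:known}
If $m_1^2+m_2^2-nm_1m_2<0$, the Kronecker MLE exists uniquely for all data outside a Lebesgue null set. If $m_1^2+m_2^2-nm_1m_2>1$, almost sure unique existence fails.
\end{proposition}

On accuracy, Franks, Oliveira, Ramachandran and Walter \cite{FORW} proved nearly optimal error bounds when $n$ exceeds the aspect ratio by a polylogarithmic factor. He and Cheng \cite{HC} reduced this factor to a large constant. These results give the order of the error, with unspecified constants. Sung and Hoff \cite{SH} study spectral statistics of the whitened data when $n$ is of order $m_1m_2$, in which case the MLE is consistent. The closest exact result that we know concerns Tyler's estimator, which solves a related scaling problem with one diagonal factor. Zhang, Cheng and Singer \cite{ZCS} showed that it obeys the ordinary Marchenko--Pastur law, because the diagonal factor is estimated consistently. To our knowledge, no limit law has been obtained for the Kronecker MLE with fixed $n$.

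\subsection{New contributions}

We work in the following regime.

\begin{assumption}\label{ass}
The sample size $n$ is fixed, $m_1,m_2\to\infty$, and $m_1/m_2\to c\in(0,\infty)$ with $n>c+1/c$. The entries of the $Z_i$ have a fixed law with mean zero, variance one, finite fourth moment and bounded density.
\end{assumption}

In particular $n\ge3$. By Proposition~\ref{prop:known}, the estimator is not well defined in large dimensions if $n<c+1/c$. Put
\[
 \alpha=\frac cn,\qquad \beta=\frac1{nc},\qquad \gamma=1-\alpha-\beta>0 .
\]
Let $\lambda>1$ solve $\lambda+\lambda^{-1}=n$. Extend the normalized dimensions to a two-sided sequence by
\begin{equation}\label{eq:d}
 d_1=c,\qquad d_2=1,\qquad d_{k-1}+d_{k+1}=nd_k\quad(k\in\mathbb Z).
\end{equation}
Since $\lambda^{-1}<c<\lambda$, the sequence is a combination of $\lambda^k$ and $\lambda^{-k}$ with positive coefficients. For $j\ge1$ define
\begin{equation}\label{eq:ab}
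 a_j^\pm=\frac{d_1}{d_1+d_{1\pm2}+\dots+d_{1\pm2j}},\qquad
 b_j^\pm=\frac{d_2}{d_2+d_{2\mp2}+\dots+d_{2\mp2j}} .
\end{equation}
These numbers lie in $(0,1)$ and decay geometrically. Note that $a_1^+=\alpha$ and $b_1^+=\beta$.

Let $\pi_a$ be the Marchenko--Pastur law with mean one and ratio $a\in(0,1)$, and let $\check\pi_a$ be its image under $s\mapsto1/s$. With $\boxtimes$ denoting free multiplicative convolution, set
\begin{equation}\label{eq:mu}
\begin{aligned}
 \mu_1&=\pi_{a_1^+}\boxtimes\check\pi_{a_1^-}\boxtimes\pi_{a_2^+}\boxtimes\check\pi_{a_2^-}\boxtimes\cdots,\\
 \mu_2&=\pi_{b_1^+}\boxtimes\check\pi_{b_1^-}\boxtimes\pi_{b_2^+}\boxtimes\check\pi_{b_2^-}\boxtimes\cdots .
\end{aligned}
\end{equation}
The support of $\pi_a$ is $[(1-\sqrt a)^2,(1+\sqrt a)^2]$, so both products converge to laws with compact support in $(0,\infty)$. We write ESD for the empirical distribution of the eigenvalues of a matrix. Our main result is the following.

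\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Fix the free scalar in $(\hS_1,\hS_2)$ by requiring $m_2^{-1}\log\det(\Sigma_2^{-1}\hS_2)=\int\log s\,d\mu_2(s)$. Then, weakly in probability,
\[
 \mathrm{ESD}\Bigl(\frac n\lambda\,\Sigma_1^{-1}\hS_1\Bigr)\to\mu_1,\qquad
 \mathrm{ESD}\bigl(\Sigma_2^{-1}\hS_2\bigr)\to\mu_2 .
\]
Consequently the ESD of $\Sigma^{-1}\hS$ converges to the law of $(\lambda/n)s_1s_2$, where $s_1\sim\mu_1$ and $s_2\sim\mu_2$ are independent. In each case all moments of the logarithms of the eigenvalues converge in probability as well.
\end{theorem}

The first factor $\pi_\alpha$ of $\mu_1$ is the limit one would obtain with $\Sigma_2$ known. The other factors are the cost of estimating $\Sigma_2$. The limit law of $\Sigma^{-1}\hS$ has harmonic mean exactly $\gamma$, as the proof of Lemma~\ref{lem:product} shows, so it degenerates at the existence threshold.

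To state the consequence for likelihood inference, let
\[
 J(a)=-\int\log s\,d\pi_a(s)=1+\frac{1-a}a\log(1-a)
\]
and
\begin{equation}\label{eq:Lambda}
 \Lambda=\log\frac n\lambda+\sum_{j\ge1}\bigl\{J(a_j^+)-J(a_j^-)+J(b_j^+)-J(b_j^-)\bigr\}.
\end{equation}

\begin{corollary}\label{cor:lr}
Under Assumption~\ref{ass}, the following limits hold in probability.
\begin{enumerate}
\item[(i)] $(m_1m_2)^{-1}\log\det(\Sigma^{-1}\hS)\to-\Lambda$ and $N^{-1}\{\max\ell-\ell(\Sigma_1^{-1},\Sigma_2^{-1})\}\to\Lambda$.
\item[(ii)] If $\Sigma_2=I$, the likelihood ratio statistic $T=\max\ell-\max_{\Psi_1}\ell(\Psi_1,I)$ satisfies $T/N\to\Lambda-J(\alpha)$.
\end{enumerate}
\end{corollary}

There is also an analogue of the Marchenko--Pastur equation, which relates the estimated spectrum to the population spectrum.

\begin{corollary}\label{cor:pop}
In the setting of Theorem~\ref{thm:main}, suppose that the data are Gaussian and that the ESD of $\Sigma_1$ converges to a law $H$ on $(0,\infty)$. Then the ESD of $(n/\lambda)\hS_1$ converges in probability to $H\boxtimes\mu_1$, whatever $\Sigma_2$ is.
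\end{corollary}

\begin{example}
For three square matrices, \eqref{eq:d} is the sequence $\dots,13,5,2,1,1,2,5,13,\dots$ of alternate Fibonacci numbers, and
\[
 \mu_1=\mu_2=\pi_{1/3}\boxtimes\check\pi_{1/6}\boxtimes\pi_{1/16}\boxtimes\check\pi_{1/40}\boxtimes\pi_{1/105}\boxtimes\check\pi_{1/273}\boxtimes\cdots.
\]
Here $\Lambda\approx0.3831$. The test of $\Sigma_2=I$, which is one of the motivations in \cite{DKH}, has $m_2(m_2+1)/2-1$ degrees of freedom. The ratio of $T$ to this number tends to $6(\Lambda-J(1/3))\approx1.164$. With chi-square critical values, the test therefore rejects a true hypothesis with probability tending to one.
\end{example}

After preliminaries in Section~\ref{sec:prelim}, the proof has three parts. Section~\ref{sec:pen} approximates the MLE by a penalized estimator. Section~\ref{sec:loop} passes to the limit on a Fock space and integrates by parts, using Voiculescu's dual operators \cite{V98}. The derivative of the estimator involves the inverse Hessian of the likelihood. The main step is to evaluate its contribution exactly, using Banica's description \cite{Ban} of the free orthogonal quantum group. Section~\ref{sec:solve} solves the resulting equation. Its starting point is the kernel method, familiar from two-matrix models and quadrant walks \cite{Eyn,FIM}. We conclude in Section~\ref{sec:concl}. The appendix assembles the proofs of the theorem and its corollaries.

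\section{Preliminaries}\label{sec:prelim}

\subsection{Standardization}

By equivariance of the MLE we may take $\Sigma_1=I$ and $\Sigma_2=I$, so that $Y_i=Z_i$. Until the appendix we normalize by $\det\hS_2=1$. The letter $C$ denotes constants that depend only on $n$, $c$ and the law of the entries. Let $\tau$ be the normalized trace and put
\[
 f(\Psi_1,\Psi_2)=-\frac\ell N=\frac1N\sum_i\tr(\Psi_1Z_i\Psi_2Z_i^T)-\tau(\log\Psi_1)-\tau(\log\Psi_2).
\]
Write $\hP_k=\hS_k^{-1}$ and $X_i=\hP_1^{1/2}Z_i\hP_2^{1/2}$. By \eqref{eq:lik}, $\sum_iX_iX_i^T=nm_2I$ and $\sum_iX_i^TX_i=nm_1I$. Thus, for any orthonormal bases $(u_k)$ of $\R^{m_1}$ and $(v_l)$ of $\R^{m_2}$,
\begin{equation}\label{eq:omega}
 \omega_{kl}=\frac1N\sum_i(u_k^TX_iv_l)^2
\end{equation}
is a probability distribution with uniform marginals.

Let $Z=(Z_1,\dots,Z_n)$ and $B=ZZ^T/(nm_2)$. The ESD of $B$ tends to $\pi_\alpha$, and its extreme eigenvalues tend to $(1\pm\sqrt\alpha)^2$ \cite{MP,BY}.

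\subsection{The $S$-transform}

For a law $\mu$ on $(0,\infty)$, the map $x\mapsto\int(1+xs)^{-1}d\mu(s)$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$. Denote its inverse by $\chi_\mu$ and set
\[
 S_\mu(p)=\frac p{1-p}\,\chi_\mu(p),\qquad 0<p<1 .
\]
This is the usual $S$-transform evaluated at $p-1$. It determines $\mu$, and $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ \cite{VDN,BV}. Dilating $\mu$ by $\kappa$ divides $S_\mu$ by $\kappa$. Moreover,
\begin{equation}\label{eq:S}
\begin{gathered}
 S_\mu(0+)=\int s^{-1}d\mu,\qquad S_\mu(1-)=\Bigl(\int s\,d\mu\Bigr)^{-1},\\
 S_{\pi_a}(p)=\frac1{1-a+ap},\qquad S_{\check\pi_a}(p)=1-ap .
\end{gathered}
\end{equation}

We use asymptotic freeness in the following form. Suppose that two independent positive definite random matrices have ESDs converging in probability to laws $\mu,\nu$ on $(0,\infty)$, and that one of them is orthogonally invariant. Then the ESD of their product converges in probability to $\mu\boxtimes\nu$. For bounded spectra see \cite{VDN,CS}. The general case follows by truncating the spectra, using the rank inequality and the continuity of $\boxtimes$ \cite{BV}.

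\subsection{Castling}

The recursion \eqref{eq:d} comes from the castling transform, which was used for existence thresholds in \cite{DMW}. We need its effect on distributions.

\begin{lemma}\label{lem:castle}
Let the data be Gaussian and $n>m_1/m_2+m_2/m_1$.
\begin{enumerate}
\item[(i)] We have $\hS_1=B^{1/2}AB^{1/2}$ with $A$ positive definite and independent of $B$.
\item[(ii)] The matrix $\hS_2^{-1}$ is distributed as the second factor of the MLE for $n$ standard Gaussian matrices of size $m_3\times m_2$, where $m_3=nm_2-m_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=(ZZ^T)^{1/2}U$. The matrix $U$ has orthonormal rows, is uniformly distributed, and is independent of $B$. Maximizing over $\Psi_1$ first shows that $\hP_2$ minimizes
\begin{equation}\label{eq:profile}
 m_2\log\det\{U(I_n\otimes\Psi)U^T\}-m_1\log\det\Psi .
\end{equation}
So $\hP_2$ is a function of $U$, and (i) holds with $A=U(I_n\otimes\hP_2)U^T$.

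Let the $m_3$ rows of $U'$ complete $U$ to an orthogonal matrix. By Jacobi's identity for complementary minors, \eqref{eq:profile} equals
\[
 m_2\log\det\{U'(I_n\otimes\Psi^{-1})U'^T\}-m_3\log\det\Psi^{-1}.
\]
The row space of $U'$ is uniformly distributed. Also, $m_1^2+m_2^2-nm_1m_2$ is unchanged when $m_3$ replaces $m_1$, so the second MLE exists uniquely. This proves (ii).
\end{proof}

\section{Approximation by a penalized estimator}\label{sec:pen}

\subsection{A quantitative rank condition}

The rank conditions of \cite{DKH} say that the data matrices have no large common block of zeros in any pair of bases. The next lemma excludes large blocks that are nearly zero.

\begin{lemma}\label{lem:block}
There are $\eta\in(0,1)$, $\kappa_0>0$ and an event $\mathcal E$ of probability tending to one on which the MLE exists uniquely, $\|Z\|\le C\sqrt{m_2}$, and
\begin{equation}\label{eq:block}
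 \frac1N\sum_i\|PZ_iQ\|_F^2\ge\kappa_0\,uv
\end{equation}
for all orthogonal projections $P,Q$ of ranks $um_1$ and $vm_2$ with $u+v+\eta uv\ge1$.
\end{lemma}

\begin{proof}
Fix positive ranks $k_1=um_1$ and $k_2=vm_2$ as in the statement, and let $D=nk_1k_2$. Then $1-u\le(1+\eta)v$ and $1-v\le(1+\eta)u$. Since $\alpha+\beta<1$, for small $\eta$ and large dimensions we have
\[
 k_1(m_1-k_1)+k_2(m_2-k_2)\le(1+\eta)(m_1^2+m_2^2)uv\le(1-\eta)D .
\]
The projections of rank $k$ in $\R^m$ have a $\delta$-net in operator norm with at most $(C/\delta)^{k(m-k)}$ elements \cite{Sz}. Assume $\|Z\|\le C\sqrt{m_2}$. Replacing $(P,Q)$ by a nearest net pair changes $PZ_iQ$ by a matrix of norm at most $C\delta\sqrt{m_2}$ and rank at most $4\min(k_1,k_2)$. As $\max(u,v)\ge1/3$, the Frobenius norm of the change is at most $C\delta\sqrt D$.

For a fixed pair, $(Z_i)\mapsto(PZ_iQ)$ is an orthogonal projection of rank $D$. Such a projection of a vector with independent coordinates of bounded density has density at most $C^D$ \cite[Theorem~1.1]{RV}. Hence its norm is at most $t\sqrt D$ with probability at most $(Ct)^D$.

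It follows that the norm bound holds and \eqref{eq:block} fails with $\kappa_0=\delta^2$, for some pair of the given ranks, with probability at most $(C/\delta)^{(1-\eta)D}(C\delta)^D$. For a small fixed $\delta$ this is at most $e^{-D}$. Since $D\ge\min(m_1,m_2)$, the sum over all ranks tends to zero.
\end{proof}

\subsection{An envelope for the eigenvalues}

For $u\in(0,1)$, let $F_k(u)$ be the logarithm of the $\lceil um_k\rceil$-th largest eigenvalue of $\hP_k$.

\begin{lemma}\label{lem:env}
On $\mathcal E$ we have $|F_k(u)|\le C\log^2\{u(1-u)\}$ for $k=1,2$ and all $u\in(0,1)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:omega} with ordered eigenbases of $\hP_1$ and $\hP_2$. Suppose $u+v+\eta uv\ge1$. The block of indices up to $(\lceil um_1\rceil,\lceil vm_2\rceil)$ has mass at most one, so \eqref{eq:block} gives
\[
 e^{F_1(u)+F_2(v)}\kappa_0uv\le1 .
\]
Suppose instead that $u+v<1$. The block of indices from $(\lceil um_1\rceil,\lceil vm_2\rceil)$ onward has mass at least $1-u-v$, because the marginals are uniform. As $\|Z\|_F^2\le CN$, we get
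\[
 1-u-v\le Ce^{F_1(u)+F_2(v)} .
\]

Given $u$, put $v=(1-u)/(1+\eta u)$ and $u'=u+\eta uv/2$. Then $u+v+\eta uv=1$ and $1-u'-v=\eta uv/2$. Therefore
\begin{equation}\label{eq:two}
 F_1(u)+F_2(v)\le C-\log(uv),\qquad F_1(u')+F_2(v)\ge-C+\log(uv).
\end{equation}
In particular $0\le F_1(u)-F_1(u')\le C|\log\{u(1-u)\}|$. The step from $u$ to $u'$ increases $\log\{u/(1-u)\}$ by an amount between two positive constants. Chaining such steps between $u$ and $1/2$ shows that $F_1-F_1(1/2)$ obeys the asserted bound. By \eqref{eq:two}, so does $F_2+F_1(1/2)$, since $v\asymp1-u$ and $1-v\asymp u$. Finally, $\int_0^1F_2=0$ gives $|F_1(1/2)|\le C$.
\end{proof}

\subsection{The penalized estimator}

For $\eps>0$, let $(\Psi_1^\eps,\Psi_2^\eps)$ minimize the coercive function $f+\eps\tau(\Psi_1)+\eps\tau(\Psi_2)$. The inverses $\Sigma_k^\eps$ satisfy
\begin{equation}\label{eq:ridge}
 \Sigma_1^\eps=\eps I+\frac1{nm_2}\sum_iZ_i(\Sigma_2^\eps)^{-1}Z_i^T,\qquad
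 \Sigma_2^\eps=\eps I+\frac1{nm_1}\sum_iZ_i^T(\Sigma_1^\eps)^{-1}Z_i .
\end{equation}
This is a matrix Dyson equation. See \cite{HRS} for its solution by iteration and \cite{MS} for its relation to operator scaling.

\begin{proposition}\label{prop:close}
There is a function $\delta(\eps)$, independent of the dimensions and tending to zero with $\eps$, such that the following hold on $\mathcal E$.
\begin{enumerate}
\item[(i)] $\eps\tau(\Psi_k^\eps)\le\delta(\eps)$ for $k=1,2$.
\item[(ii)] For some $t\in\R$, the ESDs of $\log\Sigma_1^\eps+tI$ and $\log\Sigma_2^\eps-tI$ are within L\'evy distance $\delta(\eps)$ of those of $\log\hS_1$ and $\log\hS_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Truncate the eigenvalues of $\log\hP_1$ and $\log\hP_2$ to $[-R,R]$. The truncations of two numbers $a,b$ have sum at most $\max(a+b,0)$. So the trace term of $f$ increases by at most $C$ times the fraction of eigenvalues that were changed. By Lemma~\ref{lem:env}, this fraction and the changes in $\tau(\log\hP_k)$ tend to zero as $R\to\infty$, uniformly in the dimensions. The penalty of the truncated pair is at most $2\eps e^R$. Taking $e^R=\eps^{-1/2}$ gives
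\begin{equation}\label{eq:excess}
 \{f(\Psi_1^\eps,\Psi_2^\eps)-f(\hP_1,\hP_2)\}+\eps\tau(\Psi_1^\eps)+\eps\tau(\Psi_2^\eps)\le\Delta(\eps),
\end{equation}
where $\Delta(\eps)\to0$. All three terms are nonnegative, which proves (i).

(ii) Write $\Psi_1^\eps=\hP_1^{1/2}e^{H_1}\hP_1^{1/2}$ and $\Psi_2^\eps=\hP_2^{1/2}e^{-H_2}\hP_2^{1/2}$ with $H_k$ symmetric. Form $\omega$ in eigenbases of $H_1$ and $H_2$, and regard the two eigenvalues as random variables $\xi,\zeta$ under $\omega$. The first term in \eqref{eq:excess} equals
\[
 \mathbb E_\omega\{e^{\xi-\zeta}-1-(\xi-\zeta)\}.
\]
Fix $\delta\in(0,1)$ and an integer $K\ge16/(\eta\delta^2)$. Then $\theta=\omega\{|\xi-\zeta|\ge\delta/(2K)\}$ tends to zero with $\eps$, uniformly in the dimensions. Assume $\theta\le1/K$.

Suppose that $\omega(\xi\le t)\ge\delta$ and $\omega(\xi\ge t+\delta)\ge\delta$ for some $t$. There is an interval $(t_1,t_2)\subset(t,t+\delta)$ of length $\delta/K$ with $\omega(t_1<\xi<t_2)\le1/K$. Let $P$ and $Q$ be the spectral projections for $\{H_1\ge t_2\}$ and $\{H_2\le(t_1+t_2)/2\}$. Their relative ranks are at least $\delta-1/K$ and have sum at least $1-2/K$. Moreover, $N^{-1}\sum_i\|PX_iQ\|_F^2\le\theta$.

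By Lemma~\ref{lem:env}, there is $R=R(K)$ such that at most $m_k/K$ eigenvalues of $\hP_k$ lie below $e^{-R}$. Let $P'$ project onto the intersection of $\hP_1^{1/2}\ran P$ with the spectral subspace $\{\hP_1\ge e^{-R}\}$. Define $Q'$ likewise. Then $P'=P'\hP_1^{-1/2}P\hP_1^{1/2}$ and $\|P'\hP_1^{-1/2}\|\le e^{R/2}$, and similarly for $Q'$. Hence
\[
 \frac1N\sum_i\|P'Z_iQ'\|_F^2\le e^{2R}\theta .
\]
The relative ranks $u,v$ of $P',Q'$ satisfy $u,v\ge\delta/2$ and $u+v\ge1-4/K\ge1-\eta uv$. For small $\eps$ this contradicts \eqref{eq:block}.

Now let $t$ be the smallest number with $\omega(\xi\le t)\ge\delta$. We have shown that $\omega(|\xi-t|>\delta)\le2\delta$, and so $\omega(|\zeta-t|>2\delta)\le3\delta$. On subspaces of relative codimension at most $3\delta$, the quadratic forms $e^{-t}\Psi_1^\eps$ and $e^t\Psi_2^\eps$ therefore agree with $\hP_1$ and $\hP_2$ up to factors $e^{\pm2\delta}$. By the min-max principle, the L\'evy distances in (ii) are at most $3\delta$. Since $\delta$ was arbitrary, (ii) follows.
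\end{proof}

\section{An equation for the limit laws}\label{sec:loop}

\subsection{Passage to the limit}

Let $\cF=\bigoplus_{k\ge0}(\C^n)^{\otimes k}$ be the full Fock space, with vacuum $\Omega$, state $\varphi(T)=\langle T\Omega,\Omega\rangle$ and projection $E$ onto $\C\Omega$. Inner products are linear in the first argument. Let $L_i\xi=e_i\otimes\xi$ and $R_i\xi=\xi\otimes e_i$, and put
\[
 z_i=\sqrt{d_1}\,L_i+\sqrt{d_2}\,L_i^* .
\]
The normalized trace of an alternating word of even length in the matrices $Z_i/\sqrt{m_2}$ and their transposes converges in probability to $\varphi$ of the same word in $z_i,z_i^*$. Both limits are sums over noncrossing pairings, with weight $d_2$ for a pair $(z_i,z_i^*)$ and $d_1$ for a pair $(z_i^*,z_i)$. This is the standard asymptotic freeness of matrices with independent entries \cite{VDN,Dy,BG}. It extends from bounded entries to ours by truncation, as the operator norms stay bounded.

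Give $z_i$ the type $(1,2)$ and $z_i^*$ the type $(2,1)$. Let $\cA_{jk}$ be the norm-closed span of the alternating words of type $(j,k)$, including the empty word when $j=k$. The matrix limit shows that
\begin{equation}\label{eq:trace}
 d_j\varphi(AA')=d_k\varphi(A'A),\qquad A\in\cA_{jk},\ A'\in\cA_{kj}.
\end{equation}

\begin{lemma}\label{lem:ridge}
For $\eps>0$, the equations
\begin{equation}\label{eq:sigma}
 \sigma_1=\eps+\frac1{nd_2}\sum_iz_i\sigma_2^{-1}z_i^*,\qquad
 \sigma_2=\eps+\frac1{nd_1}\sum_iz_i^*\sigma_1^{-1}z_i
\end{equation}
have a unique positive invertible solution $\sigma_k=\sigma_k^\eps\in\cA_{kk}$. It is the norm limit of the iteration started at $(\eps,\eps)$. The ESD of $\Sigma_k^\eps$ converges in probability to the law of $\sigma_k^\eps$ under $\varphi$.
\end{lemma}

\begin{proof}
With $K=\eps+C/\eps$, the right-hand sides preserve the set $\eps\le\sigma_1,\sigma_2\le K$, which contains every solution. If $0\le A\le e^tA'$ with $t\ge0$ and $A'\le K-\eps$, then
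\[
 A+\eps\le\{1+(1-\eps/K)(e^t-1)\}(A'+\eps).
\]
Thus the iteration is a strict contraction of this set in the Thompson metric, with a rate depending only on $\eps$ and $K$. The same holds for \eqref{eq:ridge} on $\mathcal E$. Stop after finitely many steps and approximate inversion by a polynomial. This approximates $\sigma_k^\eps$ and $\Sigma_k^\eps$ in norm, to any given accuracy, by the same noncommutative polynomial. Convergence of moments follows.
\end{proof}

\begin{proposition}\label{prop:exist}
The ESDs of $\hS_1$ and $\hS_2$ converge in probability to laws $\nu_1,\nu_2$ on $(0,\infty)$ that depend only on $n$ and $c$. There are numbers $t_\eps$ such that the laws of $e^{t_\eps}\sigma_1^\eps$ and $e^{-t_\eps}\sigma_2^\eps$ tend to $\nu_1$ and $\nu_2$ as $\eps\to0$. Moreover, $\eps\varphi((\sigma_k^\eps)^{-1})\to0$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of pairs of laws on $\R$ whose quantile functions obey the bound in Lemma~\ref{lem:env} and whose second member has mean zero. This set is compact. No two distinct elements differ by a shift $(t,-t)$.

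Let $\mathcal K_\eps$ consist of the elements of $\mathcal K$ within distance $2\delta(\eps)$ of some such shift of the laws of $(\log\sigma_1^\eps,\log\sigma_2^\eps)$. By compactness, the diameter of $\mathcal K_\eps$ tends to zero. By Proposition~\ref{prop:close} and Lemma~\ref{lem:ridge}, each $\mathcal K_\eps$ contains the pair of ESDs of $\log\hS_1,\log\hS_2$ with probability tending to one. So these sets intersect pairwise and shrink to a point, which is the limit.

For two laws of the entries, the argument can be run with the larger of the two constants and the larger $\delta(\eps)$, so the limits agree. The last assertion follows from Proposition~\ref{prop:close}(i).
\end{proof}

For the rest of this section we suppress $\eps$ and put
\[
 w_i=n^{-1/2}\sigma_1^{-1/2}z_i\sigma_2^{-1/2},\qquad
 \Phi_1(T)=\frac1{d_2}\sum_iw_iTw_i^*,\qquad
 \Phi_2(T)=\frac1{d_1}\sum_iw_i^*Tw_i .
\]
Then \eqref{eq:sigma} says
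\begin{equation}\label{eq:sub}
 \Phi_k(1)=1-\eps\sigma_k^{-1}.
\end{equation}
For a multi-index $I=(i_1,\dots,i_{2k})$, write $w_I=w_{i_1}^*w_{i_2}\cdots w_{i_{2k-1}}^*w_{i_{2k}}$.

\subsection{Symmetry and a spectral gap}

We recall from \cite{Ban} the representation theory of the free orthogonal quantum group $O_n^+$, which acts on $\C^n$ and hence on $\cF$.
\begin{itemize}
\item The intertwiners between tensor powers of $\C^n$ are spanned by noncrossing pairings. In particular, the invariant tensors are spanned by the functions $\delta_\pi(I)$, where $\pi$ is a noncrossing pairing and $\delta_\pi(I)$ indicates that $I$ is constant on each pair.
\item The irreducible representations are $\mathcal H_0=\C,\ \mathcal H_1=\C^n,\ \mathcal H_2,\dots$. They satisfy $\C^n\otimes\mathcal H_k\cong\mathcal H_{k-1}\oplus\mathcal H_{k+1}$, with $\mathcal H_{-1}=0$.
\end{itemize}
Thus $\dim\mathcal H_k=[k+1]$, where
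\[
 [j]=\frac{\lambda^j-\lambda^{-j}}{\lambda-\lambda^{-1}},\qquad j\in\mathbb Z .
\]

Call the $\mathcal H_k$-isotypic part of $\cF$ \emph{level $k$}. It lies in the tensor powers of the same parity as $k$. An operator on $\cF$ is \emph{invariant} if it is an intertwiner. The invariant operators form a von Neumann algebra, which preserves the levels and contains $E$. A tuple $(T_i)$ is \emph{covariant} if both $e_i\otimes\xi\mapsto T_i\xi$ and $e_i\otimes\xi\mapsto T_i^*\xi$ are intertwiners from $\C^n\otimes\cF$ to $\cF$.

The tuple $(L_i)$ is covariant, because its two maps are an inclusion and the contraction of two adjacent tensor factors. Covariance is preserved under adjoints, linear combinations and multiplication by invariant operators. If $(T_i)$ is covariant and $A$ is invariant, then $\sum_iT_iAT_i^*$ is invariant. By the iteration in Lemma~\ref{lem:ridge}, $\sigma_1$ and $\sigma_2$ are invariant, and so $(w_i)$ is covariant.

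\begin{lemma}\label{lem:gap}
There is $\rho<1$, depending only on $n$ and $c$, with the following property. Let $h$ be invariant with $\|h\|\le1$, and let $t(I)=\varphi(w_I^*h)$ for $I$ of length $2k$. Then $t$ is a linear combination of the $\delta_\pi$, and
\begin{equation}\label{eq:gap}
 (d_1d_2)^{-k}\sum_I|t(I)|^2\le\rho^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
The map $e_{i_1}\otimes\dots\otimes e_{i_{2k}}\mapsto w_I\Omega$ is an intertwiner, and $t$ is the image of the invariant vector $h\Omega$ under its adjoint. This gives the first claim.

Let $\Pi$ project onto the even tensor powers, and put $V_i=w_i\Pi+\Pi w_i^*$. These operators are self-adjoint and covariant. By \eqref{eq:sub},
\[
 \sum_iV_i^2\le D:=d_1\Pi+d_2(1-\Pi).
\]
Put $\Theta(T)=\sum_iV_iTV_i$. We will prove that
\begin{equation}\label{eq:form}
 |\tr(T\Theta(T))|\le\rho\tr(DT^2)
\end{equation}
for all invariant self-adjoint $T$ of finite rank. The map $D^{-1}\Theta$ is symmetric for the inner product $\tr(DTT')$, so it then has norm at most $\rho$. Its square equals $\Phi_2\Phi_1$ on operators supported on $\ran\Pi$. Hence $(\Phi_2\Phi_1)^k(E)$ has Hilbert--Schmidt norm at most $\rho^{2k}$. The left side of \eqref{eq:gap} is $\langle(\Phi_2\Phi_1)^k(E)h\Omega,h\Omega\rangle$, so \eqref{eq:gap} follows.

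\smallskip\noindent
[Projections] Let $v_k$ be $[k+1]$ times the value of $D$ on level $k$, and let $v_{-1}=0$. Since $[k+1]\ge\lambda[k]$,
\[
 v_k-v_{k-1}\ge sv_k,\qquad s:=1-\frac{\max(c,1/c)}\lambda>0 .
\]
If an invariant projection $Q$ consists of $l$ copies of $\mathcal H_k$, then $\ran\Theta(Q)$ lies in an equivariant image of $\C^n\otimes\ran Q$. So $\ran\Theta(Q)$ consists of at most $l$ copies each of $\mathcal H_{k-1}$ and $\mathcal H_{k+1}$.

Let $P=\sum_kP_k$ be an invariant projection of finite rank, where $P_k$ consists of $l_k$ copies of $\mathcal H_k$. By the preceding observation, there is an invariant projection $P_k'\le P_k$, consisting of $(l_k-l_{k+1})_+$ copies, on whose range $\Theta(P_{k+1})$ vanishes. Applying the observation to $P_k'$, and using $\Theta(P_k')\le D$, we get
\[
 \tr(P_k'\Theta(P))=\tr(P_{k-1}\Theta(P_k'))\le v_{k-1}(l_k-l_{k+1})_+ .
\]
On $P_k-P_k'$ we use only $\Theta(P)\le D$. Summing over $k$ gives
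\begin{align*}
 \tr(DP)-\tr(P\Theta(P))&\ge\sum_k(v_k-v_{k-1})(l_k-l_{k+1})_+
 \ge s\sum_kv_k(l_k-l_{k+1})\\
 &=s\sum_k(v_k-v_{k-1})l_k\ge s^2\tr(DP).
\end{align*}

\noindent
[General $T$] We now follow the usual proof of Cheeger's inequality \cite{Do}. Write $T=\sum_at_aQ_a$ with invariant spectral projections $Q_a$ and $t_a\neq0$. The weights $\theta_{ab}=\tr(Q_a\Theta(Q_b))$ are symmetric and nonnegative, and $\sum_b\theta_{ab}\le\tr(DQ_a)$. Normalize so that $\tr(DT^2)=1$. Let
\[
 m_-=\sum_{a,b}\theta_{ab}\min(t_a^2,t_b^2),\qquad m_+=\sum_{a,b}\theta_{ab}\max(t_a^2,t_b^2).
\]
Then $m_-+m_+\le2$. Integrating the bound for projections over the level sets of $T^2$ gives $m_-\le1-s^2$. By Cauchy--Schwarz, $|\tr(T\Theta(T))|\le\sqrt{m_-m_+}\le\sqrt{1-s^4}$. This is \eqref{eq:form} with $\rho=\sqrt{1-s^4}$.
\end{proof}

\subsection{Integration by parts}

Let $g=(1+x\sigma_1)^{-1}$ and $h=(1+y\sigma_2)^{-1}$ for $x,y>0$. All error terms below refer to $\eps\to0$ and are uniform in $x$ and $y$. The next lemma evaluates the contribution of the derivative of the estimator.

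\begin{lemma}\label{lem:response}
Let $\partial_1,\dots,\partial_n$ be commutators with fixed bounded operators, such that $\partial_jz_i=\kappa\delta_{ij}E$ and $\partial_jz_i^*=\kappa'\delta_{ij}E$. Then
\begin{align*}
 y\sum_j\langle(\partial_j\sigma_2)h\Omega,\,hz_j^*g\Omega\rangle&=\kappa\,\frac{d_2}{d_1}\,\varphi(h)\,\varphi\bigl(g\Phi_1(1-h)\bigr)+o(1),\\
 x\sum_j\langle(\partial_j\sigma_1)g\Omega,\,gz_jh\Omega\rangle&=\kappa'\,\frac{d_1}{d_2}\,\varphi(g)\,\varphi\bigl(h\Phi_2(1-g)\bigr)+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Exchanging the indices $1,2$ and the operators $z_i,z_i^*$ exchanges the two formulas, so we prove the first.

Fix $j$. Put $T_k=\sigma_k^{-1/2}(\partial_j\sigma_k)\sigma_k^{-1/2}$ and $\tilde E=n^{-1/2}\sigma_1^{-1/2}E\sigma_2^{-1/2}$. Applying $\partial_j$ to \eqref{eq:sigma} gives
\[
 T_1+\Phi_1(T_2)=\frac{\kappa\tilde Ew_j^*+\kappa'w_j\tilde E^*}{d_2},\qquad
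 T_2+\Phi_2(T_1)=\frac{\kappa w_j^*\tilde E+\kappa'\tilde E^*w_j}{d_1}.
\]
By \eqref{eq:sub}, the maps $\Phi_k$ are strict contractions in operator norm. Thus $T_2=\kappa H+\kappa'H^*$, where
\[
 H=\sum_{k\ge0}(\Phi_2\Phi_1)^k\Bigl(\frac1{d_1}w_j^*\tilde E-\frac1{d_2}\Phi_2(\tilde Ew_j^*)\Bigr).
\]
Each term of $H$ is a multiple of $A\tilde EA'$, with words $A\in\cA_{21}$ and $A'\in\cA_{22}$ in the $w_i,w_i^*$. Its range lies in the odd tensor powers. So $H^*$ annihilates the even vector $\sigma_2^{1/2}h\Omega$. Using \eqref{eq:trace} and $y\sigma_2h=1-h$, we find
\[
 y\langle A\tilde EA'\sigma_2^{1/2}h\Omega,\ \sigma_2^{1/2}hz_j^*g\Omega\rangle
 =\varphi(A'h)\,\varphi\bigl(gw_j(1-h)A\bigr).
\]
With $t(I)=\varphi(w_I^*h)$, the left side of the first formula therefore equals
\begin{equation}\label{eq:series}
 \frac\kappa{d_1}\sum_j\sum_{k\ge0}\varphi\bigl(gw_j(1-h)(U_kw_j^*-U'_{kj})\bigr),
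\end{equation}
where, summing over $I$ of length $2k$,
\[
 U_k=(d_1d_2)^{-k}\sum_It(I)w_I,\qquad
 U'_{kj}=d_2^{-1}(d_1d_2)^{-k}\sum_{I,i}t(I,i,j)\,w_Iw_i^* .
\]
By \eqref{eq:sub}, $\sum_Iw_Iw_I^*\le(d_1d_2)^k$. Cauchy--Schwarz and Lemma~\ref{lem:gap} then give
\begin{equation}\label{eq:tail}
 \|U_k\|+\|U'_{kj}\|\le C\rho^k
\end{equation}
uniformly in $\eps$, $x$ and $y$. Hence we may let $\eps\to0$ in \eqref{eq:series} term by term.

For bounded families in $\cA_{jk}$, write $A\approx A'$ if $\|(A-A')\Omega\|\to0$. By \eqref{eq:trace}, this relation survives multiplication on either side by bounded families of matching type. Since $0\le\eps\sigma_k^{-1}\le1$, Proposition~\ref{prop:exist} and \eqref{eq:sub} give
\[
 \sum_iw_i^*w_i\approx d_1,\qquad\sum_iw_iw_i^*\approx d_2 .
\]
For fixed $k$, Lemma~\ref{lem:gap} expresses $t$ as a combination of noncrossing pairings, and the coefficients can be chosen bounded. A noncrossing pairing is dismantled by removing one adjacent pair at a time, and each removal produces a scalar. In $U'_{kj}$ only the letter paired with the last index $j$ remains. That letter is in an odd position, so it is $w_j^*$. Thus there are bounded scalars $\theta_k,\theta_k'$ with
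\[
 U_k\approx\theta_k,\qquad U'_{kj}\approx\theta_k'w_j^*\quad\text{for all }j .
\]
By definition, $\sum_jU'_{kj}w_j=d_1U_{k+1}$. This forces $\theta_k'=\theta_{k+1}+o(1)$, so the sum over $k$ in \eqref{eq:series} telescopes. We may take $\theta_0=\varphi(h)$, and $|\theta_k|\le C\rho^k+o(1)$ by \eqref{eq:tail}. Hence \eqref{eq:series} equals
\[
 \frac\kappa{d_1}\varphi(h)\sum_j\varphi\bigl(gw_j(1-h)w_j^*\bigr)+o(1),
\]
which is the claim.
\end{proof}

\begin{proposition}\label{prop:loop}
For $x,y>0$, let $p=\int(1+xs)^{-1}d\nu_1(s)$ and $r=\int(1+ys)^{-1}d\nu_2(s)$. There is a number $W\in[0,1]$ such that
\begin{equation}\label{eq:loop}
 W\Bigl(\frac1{xy}-\alpha p-\beta r\Bigr)=\gamma pr-\frac{1-p-r}{xy}.
\end{equation}
\end{proposition}

\begin{proof}
We have $z_j^*\Omega=\sqrt{d_2}R_j\Omega$ and $R_j^*\Omega=0$. This gives the integration by parts formula $\varphi(Tz_j^*)=\sqrt{d_2}\,\varphi([T,R_j])$. Hence
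\[
 \frac{\varphi\bigl((1-g)\Phi_1(1-h)\bigr)}{xy}=\frac1{nd_2}\sum_j\varphi(gz_jhz_j^*)=\frac1{n\sqrt{d_2}}\sum_j\varphi([gz_jh,R_j]).
\]
Since $[L_i,R_j]=0$ and $[L_i^*,R_j]=\delta_{ij}E$,
\[
 [gz_jh,R_j]=\sqrt{d_2}\,gEh-x\,g[\sigma_1,R_j]gz_jh-y\,gz_jh[\sigma_2,R_j]h .
\]
For the last term, apply the first formula of Lemma~\ref{lem:response} with $\partial_j=[\,\cdot\,,R_j]$, which has $\kappa=\sqrt{d_2}$. For the middle term, take complex conjugates and apply the second formula with $\partial_j=[R_j^*,\,\cdot\,]$, which has $\kappa'=\sqrt{d_2}$. We obtain
\begin{align*}
 \frac{\varphi\bigl((1-g)\Phi_1(1-h)\bigr)}{xy}
 ={}&\varphi(g)\varphi(h)-\alpha\,\varphi(g)\,\varphi\bigl(h\Phi_2(1-g)\bigr)\\
 &-\beta\,\varphi(h)\,\varphi\bigl(g\Phi_1(1-h)\bigr)+o(1).
\end{align*}

Replace $(x,y)$ by $(xe^{t_\eps},ye^{-t_\eps})$, which leaves $xy$ unchanged. Then $\varphi(g)\to p$ and $\varphi(h)\to r$. By \eqref{eq:trace}, $\Phi_1$ and $\Phi_2$ are adjoint with respect to $\varphi$, and $\varphi(g\Phi_1(h))=\varphi(h\Phi_2(g))\in[0,1]$. Let $W$ be a limit point of this number. As $\Phi_k(1)\approx1$, the identity becomes
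\[
 \frac{1-p-r+W}{xy}=pr-\alpha p(r-W)-\beta r(p-W),
\]
which is \eqref{eq:loop}.
\end{proof}

\section{Solving the equation}\label{sec:solve}

\subsection{A functional equation on a conic}

Write $M=\alpha p+\beta r$ and consider the smooth conic
\begin{equation}\label{eq:conic}
 \mathcal C:\quad\alpha p^2+pr+\beta r^2=M,\qquad\text{equivalently}\qquad\gamma pr=M(1-p-r).
\end{equation}
For each $p\in(0,1)$ there is exactly one solution $r\in(0,1)$, and conversely. So $\Gamma=\mathcal C\cap(0,1)^2$ is an arc joining $(0,1)$ to $(1,0)$.

\begin{lemma}\label{lem:arc}
On $\Gamma$ we have $\chi_{\nu_1}(p)\chi_{\nu_2}(r)M=1$. Moreover,
\[
 \int s\,d\nu_1\int s^{-1}d\nu_1\le\frac{1-\beta}\gamma,\qquad
 \int s\,d\nu_2\int s^{-1}d\nu_2\le\frac{1-\alpha}\gamma .
\]
\end{lemma}

\begin{proof}
For fixed $x$, the quantity $xyM$ increases continuously from $0$ to $\infty$ with $y$. When it equals one, the left side of \eqref{eq:loop} vanishes, and so $(p,r)\in\Gamma$. Since $p\in(0,1)$ is arbitrary, the first claim follows.

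For large $x=y$ we have $xyM>1$. Then $W\ge0$ in \eqref{eq:loop} gives $\gamma(xp)(yr)\le1$. By monotone convergence,
\[
 \int s^{-1}d\nu_1\int s^{-1}d\nu_2\le1/\gamma .
\]
As $(p,r)\to(1,0)$ along $\Gamma$, we have $r/(1-p)\to\alpha/(1-\beta)$. The first claim then gives $S_{\nu_1}(p)S_{\nu_2}(r)\to1/(1-\beta)$. By \eqref{eq:S}, this means $\int s\,d\nu_1=(1-\beta)\int s^{-1}d\nu_2$. The first inequality follows, and the second is symmetric.
\end{proof}

\subsection{The product solution}

\begin{lemma}\label{lem:product}
On $\Gamma$ we have $\chi_{\mu_1}(p)\chi_{\mu_2}(r)M=\lambda/n$.
\end{lemma}

\begin{proof}
The quantity $q=d_{k-1}d_{k+1}-d_k^2$ does not depend on $k$, and it equals $n\gamma d_1d_2$. For all integers $i,j,k$,
\begin{equation}\label{eq:ident}
 d_{k\pm j}=[j+1]d_k-[j]d_{k\mp1},\qquad d_kd_{k+i+j}-d_{k+i}d_{k+j}=q[i][j].
\end{equation}
Indeed, all sides satisfy the recursion \eqref{eq:d} in $j$, and in $i$ where it occurs, so it suffices to check the values $0$ and $1$. Also, the denominators in \eqref{eq:ab} equal $[j+1]d_{1\pm j}$ and $[j+1]d_{2\mp j}$.

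For $j\in\mathbb Z$ put
\[
 p_j=[j]d_{2-j}/d_1,\qquad r_j=[j]d_{1+j}/d_2 .
\]
Then $p_0=0$ and $p_1=1$. For $j\ge1$ we have $p_{j+1}=1/a_j^-$ and $p_{-j}=1-1/a_j^+$. The same relations hold between the $r_j$ and the $b_j^\pm$. By \eqref{eq:S}, $\chi_{\mu_1}$ is the limit as $K\to\infty$ of
\[
 \chi_{1,K}(p)=\frac{1-p}p\prod_{j=1}^{K-1}\frac{1-a_j^-p}{1-a_j^++a_j^+p}.
\]
This function has zeros $p_1,\dots,p_K$ and poles $p_0,\dots,p_{1-K}$, and it is finite and nonzero at infinity. Define $\chi_{2,K}(r)$ in the same way from the $b_j^\pm$.

For fixed $p$, the two roots $r$ of \eqref{eq:conic} sum to $1-p/\beta$. For fixed $r$, the two roots $p$ sum to $1-r/\alpha$. The first identity in \eqref{eq:ident} gives
\[
 r_{-j}+r_{1-j}=1-p_j/\beta,\qquad p_{-j}+p_{1-j}=1-r_j/\alpha .
\]
Starting from the origin, we see that all points $A_j=(p_j,r_{-j})$ and $B_j=(p_j,r_{1-j})$ lie on $\mathcal C$. The line $p=p_j$ cuts out the divisor $A_j+B_j$, and the line $r=r_j$ cuts out $A_{-j}+B_{1-j}$. After cancellation, the divisor of $\chi_{1,K}(p)\chi_{2,K}(r)$ on the projective conic is
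\[
 A_K+A_{-K}-2A_0 .
\]
The line $M=0$ is tangent to $\mathcal C$ at $A_0=(0,0)$. By the second identity in \eqref{eq:ident}, $M=-\gamma[K]^2$ at the two distinct points $A_{\pm K}$. Thus, for a constant $\kappa_K$,
\[
 \chi_{1,K}(p)\chi_{2,K}(r)M=\kappa_K\Bigl(1+\frac M{\gamma[K]^2}\Bigr)\quad\text{on }\mathcal C .
\]
At the origin $M/(pr)\to\gamma$. Telescoping and using \eqref{eq:ident} once more, we get
\[
 \kappa_K=\gamma\prod_{j=1}^{K-1}\frac1{(1-a_j^+)(1-b_j^+)}=\frac{\gamma[K]^2d_1d_2}{d_{1+K}d_{2-K}}
 =\frac{\gamma[K]^2d_1d_2}{d_1d_2+q[K][K-1]}\longrightarrow\frac\lambda n .
\]
Letting $K\to\infty$ proves the lemma.
\end{proof}

\subsection{Uniqueness when $\alpha,\beta\le1/2$}

The equation on $\Gamma$ only expresses one law in terms of the other. To determine both, we continue it around a closed curve in the complex conic. Define the lens
\[
 \mathcal L=\Bigl\{p\in\C\setminus\{0,1\}:\ \Bigl|\arg\frac{1-p}p\Bigr|\le1.9\Bigr\}\cup\{0,1\}.
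\]
It is compact, is bounded by two circular arcs, and meets the real axis in $[0,1]$.

\begin{lemma}\label{lem:lens}
If $\int s\,d\nu\int s^{-1}d\nu\le1.4$, then $\log S_\nu$ extends to a function that is continuous on $\mathcal L$ and holomorphic in its interior.
\end{lemma}

\begin{proof}
Let $P(x)=\int(1+xs)^{-1}d\nu(s)$ and
\[
 k(x)=\frac{1-P(x)}{xP(x)}=\Bigl(\int\frac{d\nu(s)}{x^{-1}+s}\Bigr)^{-1}-x^{-1}.
\]
The function $k$ is positive on $(0,\infty)$. By Cauchy--Schwarz, its imaginary part is nonpositive in the upper half-plane. Its limits at $0$ and $\infty$ are $\int s\,d\nu$ and $1/\int s^{-1}d\nu$. The Nevanlinna representation of $-\log k$ (see \cite[Chapter~6]{SSV}) therefore takes the form
\[
 \log k(x)=\log k(\infty)+\int_0^\infty\frac{e(t)}{t+x}\,dt,\qquad 0\le e\le1,\qquad
 \int_0^\infty\frac{e(t)}t\,dt\le\log1.4<0.34 .
\]
If $|\arg x|=\theta$, then $|t+x|^2\ge4t|x|\cos^2(\theta/2)$. For $\theta\le3\pi/4$ this gives
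\[
 |\operatorname{Im}\log k(x)|\le0.17\tan\frac{3\pi}8<0.42,\qquad
 \Bigl|\frac{xk'(x)}{k(x)}\Bigr|\le\frac{0.34}{4\cos^2(3\pi/8)}<0.6 .
\]
Note that $1.9+0.42<3\pi/4$. For $p\in\mathcal L\setminus\{0,1\}$, the map
\[
 \zeta\mapsto\log\frac{1-p}p-\log k(e^\zeta)
\]
is therefore a contraction of the strip $|\operatorname{Im}\zeta|\le3\pi/4$ into itself. Its fixed point $\zeta(p)$ is holomorphic in $p$. For $p\in(0,1)$ it equals $\log\chi_\nu(p)$, and then $\log S_\nu(p)=-\log k(e^{\zeta(p)})$. This formula gives the extension. As $p\to0$ or $p\to1$, the real part of $\zeta(p)$ tends to $\pm\infty$. Continuity at these two points follows by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\alpha,\beta\le1/2$, then $\nu_k$ is a dilation of $\mu_k$ for $k=1,2$.
\end{proposition}

\begin{proof}
We have $\alpha\beta=n^{-2}\le1/9$. Also $(1-2\alpha)(1-2\beta)\ge0$, which gives
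\begin{equation}\label{eq:num}
 \alpha+\beta-\tfrac12\le2\alpha\beta\le\tfrac29,\qquad\gamma\ge\tfrac5{18}.
\end{equation}

\smallskip\noindent
[Extension] By Proposition~\ref{prop:exist} we may take Gaussian data. In Lemma~\ref{lem:castle}(i), condition on a sequence of values of $A$ along which the ESD of $\hS_1$ still converges in probability to $\nu_1$. Since $B$ is well conditioned, the ESDs of these values are tight in $(0,\infty)$. For a subsequential limit $\nu$, asymptotic freeness gives $\nu_1=\pi_\alpha\boxtimes\nu$. By \eqref{eq:S}, Lemma~\ref{lem:arc} and \eqref{eq:num},
\[
 \int s\,d\nu\int s^{-1}d\nu\le\frac{(1-\alpha)(1-\beta)}\gamma=1+\frac{\alpha\beta}\gamma\le1.4 .
\]
So Lemma~\ref{lem:lens} applies to $\nu$. Transposing the data gives the same conclusion for a factor of $\nu_2$. For $0<a<1$, the functions $1-ap$ and $1-a+ap$ have no zeros in $\mathcal L$. Consequently,
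\[
 G_k=\log S_{\nu_k}-\log S_{\mu_k}
\]
is continuous on $\mathcal L$ and holomorphic in its interior. By Lemmas~\ref{lem:arc} and~\ref{lem:product},
\begin{equation}\label{eq:G}
 G_1(p)+G_2(r)=\log(n/\lambda)\quad\text{on }\Gamma .
\end{equation}

\noindent
[A closed curve] Let $D=1-4\alpha\beta\ge5/9$. The center of $\mathcal C$ is
\[
 (p_*,r_*)=\Bigl(\frac{\beta(1-2\alpha)}D,\ \frac{\alpha(1-2\beta)}D\Bigr)\in[0,\tfrac12]^2\setminus\{(0,0)\}.
\]
Put $u=\beta/\sqrt D$ and $v=\alpha/\sqrt D$. Substitution in \eqref{eq:conic} shows that the curve
\[
 p(\theta)=p_*(1-\cos\theta)+iu\sin\theta,\qquad r(\theta)=r_*(1-\cos\theta)-iv\sin\theta
\]
lies on $\mathcal C$. Let $0<\theta<\pi$ and write $p(\theta)=a+ib$. Since $p_*\le1/2$, we have $a(1-a)\ge\frac12p_*\sin^2\theta$. Hence, by \eqref{eq:num},
\[
 \cot\Bigl|\arg\frac{1-p}p\Bigr|=\frac{a(1-a)-b^2}b\ge\Bigl(\frac{p_*}{2u}-u\Bigr)\sin\theta
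 =-\frac{\alpha+\beta-\frac12}{\sqrt D}\sin\theta\ge-\frac2{3\sqrt5}>-0.3 .
\]
The angle is thus less than $\pi/2+0.3<1.9$. The same holds for $r(\theta)$, and by conjugation for $\pi<\theta<2\pi$. So both coordinates lie in the interior of $\mathcal L$ unless $\theta$ is a multiple of $\pi$, and they always lie in $\mathcal L$.

If $\alpha,\beta<1/2$, the curve meets $\Gamma$ at $\theta=\pi$. By the identity theorem and continuity, \eqref{eq:G} then holds along the whole curve. If $\alpha=1/2$, the curve instead passes through the endpoint $(0,1)$ of $\Gamma$. There $p$ is a local coordinate on $\mathcal C$, and $1-r=(1-\alpha)p/\beta+O(p^2)$. On a small sector $|\arg p|<1.8$, both coordinates are interior to $\mathcal L$. This sector contains a piece of $\Gamma$ and pieces of both halves of the curve, so the same conclusion holds. The case $\beta=1/2$ is symmetric.

\smallskip\noindent
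[Fourier coefficients] Let $c_j$ be the Fourier coefficients of $G_1(p(\theta))$. We have
\[
 p(\theta)=p_*+\tfrac12(u-p_*)e^{i\theta}-\tfrac12(u+p_*)e^{-i\theta}.
\]
By the binomial theorem, the coefficients of any polynomial in $p(\theta)$ satisfy
\[
 (u-p_*)^jc_{-j}=(-u-p_*)^jc_j,\qquad j\ge1 .
\]
By Mergelyan's theorem, $G_1$ is a uniform limit of polynomials on $\mathcal L$, so the relation holds for $G_1$. By \eqref{eq:G}, the nonconstant coefficients of $G_2(r(\theta))$ are the $-c_j$. The same argument for $G_2$ gives
\[
 (-v-r_*)^jc_{-j}=(v-r_*)^jc_j .
\]
Since $|u-p_*|\,|v-r_*|<(u+p_*)(v+r_*)$, these two equations force $c_j=c_{-j}=0$. So $G_1$ and $G_2$ are constant on arcs inside $\mathcal L$, and hence constant. This says that $\nu_k$ is a dilation of $\mu_k$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have computed the limiting spectrum of the Kronecker MLE for every fixed sample size strictly above $c+1/c$. The sequence \eqref{eq:d}, which records the castling transforms of the dimensions, turns out to determine the distribution of the estimator as well as its existence. Since \eqref{eq:lik} is the operator scaling problem \cite{AKRS}, Theorem~\ref{thm:main} also gives the limiting spectra of the matrices that make a random completely positive map with $n$ Kraus operators doubly stochastic.

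Two refinements are not proved here. The first is convergence of the extreme eigenvalues to the edges of $\mu_1$ and $\mu_2$. It would imply convergence of ordinary moments, for instance $(m_1m_2)^{-1}\tr(\hS^{-1}\Sigma)\to1/\gamma$. The second is a central limit theorem for the statistics in Corollary~\ref{cor:lr}. We have found their leading term, but critical values at a given level still require simulation. It would also be of interest to know whether the tensor normal model admits a similar exact solution.

\appendix
\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every ratio $d_k/d_{k+1}$ lies in $(\lambda^{-1},\lambda)$, so it is admissible in Assumption~\ref{ass}. Let $\mathcal P_k$ be the assertion that, for this ratio, the two limit laws of Proposition~\ref{prop:exist} are dilations of the corresponding laws \eqref{eq:mu}. By Lemmas~\ref{lem:arc} and~\ref{lem:product}, it holds for both laws as soon as it holds for one. It is also unaffected by transposing the data. Transposition inverts the ratio and exchanges the two factors, up to a normalizing scalar that converges by Lemma~\ref{lem:env}.

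By Lemma~\ref{lem:castle}(ii), the second limit laws for the ratios $d_k/d_{k+1}$ and $d_{k+2}/d_{k+1}$ are images of each other under $s\mapsto1/s$. The same is true of the laws $\mu_2$. Indeed, passing from one ratio to the other reflects the sequence \eqref{eq:d} about $d_{k+1}$, which exchanges $b_j^+$ and $b_j^-$. Thus $\mathcal P_k$ and $\mathcal P_{k+1}$ are equivalent.

The sequence $(d_k)$ tends to infinity in both directions. A smallest term and the smaller of its neighbors form a pair $(d_k,d_{k+1})$ with $d_{k+2}\ge d_k$ and $d_{k-1}\ge d_{k+1}$. For this pair the parameters $\alpha$ and $\beta$ are
\[
 \frac{d_k}{d_k+d_{k+2}}\le\frac12\qquad\text{and}\qquad\frac{d_{k+1}}{d_{k+1}+d_{k-1}}\le\frac12 .
\]
Proposition~\ref{prop:unique} gives $\mathcal P_k$, and hence $\mathcal P_1$.

So $\nu_k$ is the dilation of $\mu_k$ by some $\kappa_k>0$. Comparing Lemmas~\ref{lem:arc} and~\ref{lem:product} gives $\kappa_1\kappa_2=\lambda/n$. Since $\int\log s\,d\nu_2=0$, the normalization in the theorem replaces $(\hS_1,\hS_2)$ by $(\kappa_2\hS_1,\kappa_2^{-1}\hS_2)$. This yields the two stated limits. The eigenvalues of a Kronecker product are the pairwise products of those of its factors, which gives the third. Convergence of the logarithmic moments follows from the envelope in Lemma~\ref{lem:env}.
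\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lr}]
The mean of $\log s$ is additive under $\boxtimes$ for laws with compact support in $(0,\infty)$, by multiplicativity of determinants and asymptotic freeness. Hence the mean of $\log\{(\lambda/n)s_1s_2\}$ is $-\Lambda$. This gives the first limit.

The likelihood ratios are unchanged by standardizing the data. For standardized data,
\[
 \min f=1+\tau(\log\hS_1)+\tau(\log\hS_2)\to1-\Lambda,\qquad f(I,I)=\|Z\|_F^2/N\to1,
\]
and $\min_{\Psi_1}f(\Psi_1,I)=1+\tau(\log B)\to1-J(\alpha)$. Taking differences gives the other two limits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pop}]
The matrix $\Sigma_1^{-1/2}\hS_1\Sigma_1^{-1/2}$ is the first factor of the MLE computed from $Z_1,\dots,Z_n$. For Gaussian data its law is orthogonally invariant. The claim follows from Theorem~\ref{thm:main} and asymptotic freeness.
\end{proof}

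\end{document}
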